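\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\def\kk{\mathbf k}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\q{\mathfrak q}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\s{\mathfrak s}
\def\z{\mathfrak z}
\def\fl{\mathfrak l}
\def\fu{\mathfrak u}
\def\fd{\mathfrak d}
\def\bA{\mathbf A}
\def\bC{\mathbf C}
\def\bD{\mathbf D}
\def\bG{\mathbf G}
\def\bH{\mathbf H}
\def\bK{\mathbf K}
\def\bL{\mathbf L}
\def\bM{\mathbf M}
\def\bN{\mathbf N}
\def\bP{\mathbf P}
\def\bQ{\mathbf Q}
\def\bR{\mathbf R}

\title{ADAPTED PAIRS AND GENERIC STABILISERS}
\author{Claude}
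\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(h,\eta)$ be an adapted pair for a regular Lie algebra $\a$. Elashvili, and
Fauquant-Millet and Joseph, asked whether the eigenvalues of $\ad h$ are integers.
This was known for truncated biparabolics in type $A$ and truncated parabolics in
type $C$. It is proved here for all regular truncated biparabolics in all types, and
for all regular Lie algebras which are solvable or are centralisers of nilpotent
elements. An example of dimension $52$ shows that for general regular Lie algebras
the answer is negative.
\end{abstract}

\section{Introduction.}\label{1}

We work over an algebraically closed field $\kk$ of characteristic zero. Let $\a$ be
an algebraic Lie algebra and $\bA\subset GL(\a)$ its adjoint group. We write $Y(\a)$
for the algebra of $\bA$ invariants in $S(\a)=\kk[\a^*]$ and $Sy(\a)$ for the span of
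the semi-invariants. Superscripts denote stabilisers and fixed points, and
$\bK^\circ$ is the identity component of a group $\bK$. Reductive groups need not be
connected. ``Generic'' means ``in some dense open subset''.

\subsection{}\label{1.1}

An element $\eta\in\a^*$ is regular if $\dim\a^\eta$ takes its least value, the index
$\ell(\a)$. An \textit{adapted pair} $(h,\eta)$ consists of an ad-semisimple $h\in\a$
and a regular $\eta\in\a^*$ with $h.\eta=-\eta$. The Lie algebra $\a$ is called
\textit{regular} if $Sy(\a)=Y(\a)$ and this algebra is polynomial. It then has
$\ell(\a)$ homogeneous generators $f_i$, of degrees $d_i$ say.

For a regular Lie algebra an adapted pair does the work which a principal
$\mathfrak{sl}_2$ triple does in the slice theorem of Kostant \cite{Ko}. More
precisely Joseph and Shafrir \cite[Cor. 2.3]{JS} proved the following.

\medskip

(JS) \textit{Let $\a$ be regular, $(h,\eta)$ an adapted pair and $V$ any $h$-stable
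complement to $\a.\eta$ in $\a^*$. Then $\eta+V$ is a Weierstrass section, that is,
restriction $Y(\a)\to\kk[\eta+V]$ is an isomorphism. The eigenvalues of $h$ on $V$
are the $d_i-1$.}

\medskip

Many examples come from a biparabolic (or seaweed) subalgebra $\q$ of a semisimple Lie
algebra $\g$. Let $\Lambda$ be the set of weights of $Sy(\q)$. Their common kernel
$\q_\Lambda\subset\q$ is called a truncated biparabolic and satisfies
$Sy(\q_\Lambda)=Y(\q_\Lambda)=Sy(\q)$, see \cite[1.4]{FJ}. It is often regular, and
always so in types $A$ and $C$ (\cite{FJ0}, \cite{J0}).

\subsection{}\label{1.2}

Call an adapted pair \textit{integral} if all the eigenvalues of $\ad h$ on $\a$ are
integers. Whether every adapted pair for a regular Lie algebra is integral was asked
by Fauquant-Millet and Joseph \cite[1.9, 2.4]{FJ} and by Elashvili (see
\cite[1.4]{J1}).

Suppose that $\a=\q_\Lambda$ is regular and let $\Delta$ be the root system of $\g$.
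It is shown in \cite[2.2]{FJ} that, after conjugation, $\eta$ is a sum of root vectors
indexed by some $S\subset\Delta$, that $V$ can be chosen to be spanned by root vectors
indexed by some $T\subset\Delta$, and that $S\cup T$ spans $\kk\Delta$. As observed in
\cite[2.4]{FJ}, integrality would follow if $S\cup T$ generated the \textit{lattice}
$\mathbb Z\Delta$. In type $A$ the two statements are equivalent, and this gave
integrality in that type.

The best further results known to us are those of Joseph \cite{J1}. He showed, for
$\g$ simple, that the eigenvalues lie in $\frac1c\mathbb Z$ with $c$ a coefficient of
the highest root. By a detailed study of the invariants he proved integrality for
truncated \textit{parabolics} in type $C$. Biparabolics in type $C$, the types other
than $A$ and $C$, and the general question were left open. (He also proved integrality
for Frobenius biparabolics. These are not regular and are not considered here.)

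\subsection{}\label{1.3}

Our main result, Theorem \ref{4.1}, settles the case of regular truncated biparabolics
in all types. Every adapted pair is integral, and indeed
$$\mathbb ZS+\mathbb ZT=\mathbb Z\Delta.$$
Moreover the stabiliser of $\eta$ in the biparabolic subgroup of the adjoint group of
$\g$ is connected, and an adapted pair can only exist if
$\mathbb Z\Delta/\mathbb Z\Lambda$ is torsion-free. The proof uses no case analysis
and no description of the invariants. In \ref{4.2} we obtain integrality for regular
Lie algebras which are solvable or are centralisers.

On the other hand Theorem \ref{5.3} gives a regular Lie algebra with an adapted pair
for which $21/2$ is an eigenvalue of $\ad h$. So the question of \ref{1.2} has a
negative answer in general.

\subsection{}\label{1.4}

The proof of the main result has two independent parts.

In Section \ref{2} we show, for any regular $\a$, that the least common denominator of
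the eigenvalues of $\ad h$ is the order of an element in the quotient of a generic
coadjoint stabiliser by its centre. For this we descend a morphism from
$\bA\times(\eta+V)$ and extend it across a subset of codimension two. For reductive
Lie algebras this device goes back to Kostant \cite{Ko}, and it is used in much the
same form by Ng\^o \cite[2.1]{N} to study regular centralisers.

In Section \ref{3} we show that the generic coadjoint stabilisers of a biparabolic
group are commutative. For the identity component this holds for any group, by Duflo
and Vergne \cite{DV}, and in many biparabolic cases that component is a torus
\cite{P}. Our problem concerns the other components. We realise $\q$ as a Lagrangian
subalgebra of a sum of two Levi subalgebras and pass from coadjoint orbits to double
cosets. Lagrangian subalgebras and double cosets of this kind were studied by Evens
and Lu \cite{EL} and by Lu and Yakimov \cite{LY}. We need only a density statement,
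Lemma \ref{3.2}, in the spirit of the classification in \cite{LY}, and we prove it
directly.

\subsection{}\label{1.5}

The following classical facts will be used.

(a) (Mostow \cite{M}.) A linear algebraic group $\bK$ is a semidirect product
$\bR\ltimes\bK_u$ of a reductive subgroup and the unipotent radical. Every reductive
subgroup of $\bK$ is conjugate to a subgroup of $\bR$. Recall also that reductive
groups act completely reducibly and that unipotent groups are connected.

(b) (\cite[Thm. 9.2]{B}.) If a semisimple element $\theta$ of a linear algebraic group
normalises a closed subgroup $\bA$, then $\{a\theta a^{-1}:a\in\bA\}$ is closed.

(c) In a connected reductive group the centraliser of a reductive subgroup is
reductive and the centraliser of a torus is connected.

(d) Every automorphism of a non-zero semisimple Lie algebra fixes a non-zero vector.
Indeed its semisimple part stabilises a Borel subalgebra and a Cartan subalgebra of
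the latter \cite[Thm. 7.5]{St}, so fixes the sum of the positive coroots. Hence $1$
is an eigenvalue.

\section{Automorphisms fixing a Weierstrass section.}\label{2}

In this section $\a$ is regular with centre $\z$ and $(h,\eta)$ is an adapted pair.
We choose $V$ as in (JS) and set $\Sigma=\eta+V$, $\ell=\ell(\a)$.

\subsection{The denominator of an adapted pair.}\label{2.1}

Take $s\in\Sigma$. Since $f_i$ is invariant, its differential $df_i(s)\in\a$ lies in
$\a^s$. By (JS) the $f_i$ restrict to coordinates on $\Sigma$, so the $df_i(s)$ are
linearly independent. In particular the $df_i(\eta)$ form a basis of $\a^\eta$.

The map $df_i:\a^*\to\a$ is equivariant and homogeneous of degree $d_i-1$. Hence
$[h,df_i(\eta)]=(1-d_i)df_i(\eta)$. If $d_i=1$, then $df_i(\eta)=f_i$ is central.
Otherwise $\ad df_i(\eta)$ lowers the eigenvalues of $\ad h$ by a positive integer.
Thus $\ad\a^\eta$ consists of nilpotent endomorphisms.

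It follows that the eigenvalues of $\ad h$ are rational. Indeed let
$r:\kk\to\mathbb Q$ be $\mathbb Q$-linear with $r(1)=1$. Since $\ad\a$ is algebraic,
it contains the endomorphism $\ad h'$ acting by $r(c)$ on the $c$-eigenspace of
$\ad h$, for each $c$. Then $h'.\eta=-\eta$, so $\ad(h-h')$ is a semisimple element of
$\ad\a^\eta$ and hence zero.

Let $m$ be the least common denominator of these eigenvalues. For $t\in\kk^*$ let
$\rho(t)$ act by $t^{mc}$ on the $c$-eigenspace of $\ad h$. The image of $\rho$ is
connected with Lie algebra $\kk\ad h$, so lies in $\bA$. Fix a primitive $m$-th root
of unity $\zeta$ and set
$$\theta_h=\rho(\zeta).$$
Then $\theta_h$ has order exactly $m$. It fixes $\Sigma$ pointwise, because $h$ has
integer eigenvalues on $\kk\eta+V$.

\subsection{}\label{2.2}

Let $\mu:\bA\times\Sigma\to\a^*$ be the action map and $U$ its image. The contraction
argument in the next proof is standard (compare \cite[2.3]{J1}).

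\begin{lemma}
\

(i) For all $s\in\Sigma$, the $df_i(s)$ form a basis of $\a^s$.

(ii) The morphism $\mu$ is smooth, $U$ is open and $\a^*\setminus U$ has codimension
at least $2$.
\end{lemma}

\begin{proof}
The set of $s\in\Sigma$ with $\a.s+V=\a^*$ is open, contains $\eta$ and is stable
under the maps $t^m\rho(t)$. These fix $\eta$ and act on $V$ with the positive weights
$md_i$. So this set is the whole of $\Sigma$. Hence $\dim\a^s\le\dim V=\ell$ for all
$s\in\Sigma$, which with \ref{2.1} gives $(i)$.

It also follows that the differential of $\mu$ is everywhere surjective. Thus $\mu$ is
smooth and $U$ is open. A component of $\a^*\setminus U$ of codimension $1$ would be
$\bA$ stable, hence the zero set of a non-constant $f\in Sy(\a)=Y(\a)$. By (JS), $f$
is non-constant on $\Sigma$ and so has a zero there. This contradicts
$\Sigma\subset U$.
\end{proof}

\subsection{Rigidity.}\label{2.3}

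An automorphism of $\a$ normalises $\bA$ and so acts on $Y(\a)$. If it stabilises
$\Sigma$, then by (JS) it fixes $\Sigma$ pointwise if and only if it fixes $Y(\a)$
pointwise.

\begin{prop}
Let $\theta$ be a semisimple automorphism of $\a$ fixing $\Sigma$ pointwise. Suppose
that $\theta$ centralises $\bA^s$ for all $s$ in a dense subset $\Sigma'$ of $\Sigma$.
Then $\theta=1$.
\end{prop}

\begin{proof}
Define $c:\bA\times\Sigma\to GL(\a)$ by $c(a,s)=a\theta a^{-1}$. We first show that
$c$ factors through $\mu$.

Let $Z=(\bA\times\Sigma)\times_U(\bA\times\Sigma)$, with projections $p_1,p_2$. By
Lemma \ref{2.2}, $p_1$ is smooth. Hence $Z$ is reduced and the map $Z\to\Sigma$,
$(a,s,a',s')\mapsto s$, is open. In particular the points of $Z$ with $s\in\Sigma'$
are dense. At such a point $a.s=a'.s'$. Since invariants separate the points of
$\Sigma$, we have $s=s'$ and $a^{-1}a'\in\bA^s$, whence $c(a,s)=c(a',s')$. Thus
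$cp_1=cp_2$. By faithfully flat descent $c=\bar c\mu$ for a morphism
$\bar c:U\to GL(\a)$.

Now $GL(\a)$ is affine and $\a^*\setminus U$ has codimension at least $2$. So $\bar c$
extends to a morphism $\a^*\to GL(\a)$. By density it satisfies
$\bar c(a.\xi)=a\bar c(\xi)a^{-1}$ for all $a\in\bA$, $\xi\in\a^*$, and by
\ref{1.5}(b) all its values are $\bA$ conjugates of $\theta$. Taking $\xi=0$ we find a
conjugate of $\theta$ which centralises $\bA$. So $\theta$ itself centralises $\bA$.

Consequently $\ad\theta(x)=\ad x$ for all $x\in\a$, that is $(\theta-1)\a\subset\z$.
Since $\z\subset Y(\a)$, it is fixed pointwise by $\theta$. Hence $(\theta-1)^2=0$,
and $\theta=1$ as it is semisimple.
\end{proof}

\subsection{}\label{2.4}

Take $s\in\Sigma$. The group $\bA^s$ fixes each $df_i(s)$, so acts trivially on
$\a^s$. Therefore $(\bA^s)^\circ$ lies in the centre $Z(\bA^s)$ and $\bA^s/Z(\bA^s)$
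is finite.

\begin{cor}
For generic $s\in\Sigma$, the least common denominator $m$ of the eigenvalues of
$\ad h$ equals the order of $\theta_h$ in $\bA^s/Z(\bA^s)$.
\end{cor}

\begin{proof}
For $0<j<m$ one has $\theta_h^j\ne1$. By Proposition \ref{2.3} the set of $s\in\Sigma$
with $\theta_h^j\in Z(\bA^s)$ is not dense. Remove the closures of these finitely many
sets.
\end{proof}

\subsection{A criterion for integrality.}\label{2.5}

Let $\bK$ be a linear algebraic group acting on $\a$ by automorphisms, whose image in
$GL(\a)$ contains $\bA$. Consider the condition

\medskip

(Ab) \textit{For generic $\xi\in\a^*$, every reductive subgroup of $\bK^\xi$ is
commutative.}

\begin{prop}
Assume {\rm(Ab)}. Then a semisimple element $\theta\in\bK$ which fixes $\eta$ and
every element of $Y(\a)$ acts trivially on $\a$. In particular $\bA^\eta$ is unipotent
and $(h,\eta)$ is integral.
\end{prop}

\begin{proof}
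The affine space $\{x\in\a:x.\eta=-\eta\}$ is non-empty and $\theta$ stable. As
$\theta$ is semisimple it has a fixed point $x$ there. The semisimple part of $\ad x$
lies in $\ad\a$, commutes with $\theta$ and sends $\eta$ to $-\eta$. The first
assertion does not involve $h$, so in proving it we may assume that $\ad h$ commutes
with $\theta$. Then we may choose $V$ stable under both. By the remark opening
\ref{2.3}, $\theta$ now fixes $\Sigma$ pointwise.

The property of $\xi$ required in (Ab) is constant on $\bA$ orbits and $\mu$ is
dominant. So generic $s\in\Sigma$ have this property. By Proposition \ref{2.3} it is
enough to show that for such $s$ the image of $\theta$ centralises $\bA^s$.

By \ref{1.5}(a) write $\bK^s=\bR\ltimes(\bK^s)_u$ with $\theta\in\bR$. Let $\bK_1$ be
the inverse image of $\bA^s$ in $\bK$. It is a normal subgroup of $\bK^s$ and maps
onto $\bA^s$. Write $\bK_1=\bR_1\ltimes(\bK_1)_u$. Conjugating by an element of
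$\bK^s$ we can assume $\bR_1\subset\bR$. Since $\bR$ is commutative, $\theta$
centralises $\bR_1$. On the other hand $\theta$ fixes $s$ and the $f_i$, so fixes
$\a^s$ pointwise by Lemma \ref{2.2}$(i)$. Hence it centralises $(\bA^s)^\circ$, which
contains the image of $(\bK_1)_u$. This proves the first assertion.

By Jordan decomposition a semisimple element of $\bA^\eta$ is the image of a
semisimple element of $\bK$, and so is trivial. Hence $\bA^\eta$ is unipotent. In
particular $\theta_h=1$, that is $m=1$.
\end{proof}

\section{Generic stabilisers for biparabolic subalgebras.}\label{3}

In this section nothing is assumed about invariants or adapted pairs.

\subsection{A Lagrangian embedding.}\label{3.1}

Let $\bG$ be a connected reductive group with Lie algebra $\g$. Fix a maximal torus
$\bH$, with Lie algebra $\h$ and root system $\Delta$, and a set $\pi$ of simple
roots. Let $\pi^+,\pi^-$ be subsets of $\pi$ and $\bL^+,\bL^-$ the corresponding
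standard Levi subgroups. Choose dominant cocharacters $\lambda^\pm$ of $\bH$ with
centralisers $\bL^\pm$, and set $\bM=\bL^+\cap\bL^-$.

Let $\fu^+$ be the sum of the positive weight spaces of $\lambda^-$ in $\fl^+$, and
$\fu^-$ the sum of the negative weight spaces of $\lambda^+$ in $\fl^-$. No root takes
values of strictly opposite signs on $\lambda^+$ and $\lambda^-$, so
$[\fu^+,\fu^-]=0$. The standard biparabolic subalgebra attached to these data is
$$\q=\m\oplus\fu^+\oplus\fu^-.$$
Its roots are those in $\mathbb N\pi^+\cup-\mathbb N\pi^-$. The corresponding
connected subgroup $\bQ$ has Levi factor $\bM$.

Set $\bD=\bL^+\times\bL^-$ and $\fd=\fl^+\oplus\fl^-$. Fix a non-degenerate invariant
symmetric form $\kappa$ on $\g$, and give $\fd$ the non-degenerate invariant form
$$B((x,y),(x',y'))=\kappa(x,x')-\kappa(y,y').$$
Define an $\bM$ equivariant embedding of Lie algebras $\iota:\q\to\fd$ by
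$$\iota(x+u^++u^-)=(x+u^+,\,x+u^-),\qquad x\in\m,\ u^\pm\in\fu^\pm.$$
Its image is the Lie algebra of the closed connected subgroup $\widetilde\bQ$ of $\bD$
generated by the diagonal copy of $\bM$ and by $\exp\fu^+\times\exp\fu^-$. Clearly
$\iota(\q)$ is isotropic. Since $\dim\fl^\pm=\dim\m+2\dim\fu^\pm$, one has
$\dim\fd=2\dim\q$. Hence $\iota(\q)^\perp=\iota(\q)$.

\subsection{}\label{3.2}

\begin{lemma}
The set $\widetilde\bQ\,N_{\bD}(\bH\times\bH)\,\widetilde\bQ$ is dense in $\bD$.
\end{lemma}

\begin{proof}
Let $w^\pm\in\bL^\pm$ represent the longest element of the Weyl group of $\bL^\pm$.
Set $g=(tw^+,w^-)$, with $t\in\bH$ to be chosen. It is enough to show that the map
$$\widetilde\bQ\times(\bH\times\bH)\times\widetilde\bQ\to\bD,\qquad
(q_1,t',q_2)\mapsto q_1t'gq_2,$$
has surjective differential at the identity. After right translation by $g^{-1}$, the
image of this differential is $\iota(\q)+(\h\oplus\h)+g.\iota(\q)$. Taking
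orthogonals, we must show that
$$\iota(\q)\cap g.\iota(\q)\cap(\h\oplus\h)^\perp=0.\eqno{(*)}$$

Let $\m=\m_+\oplus\h\oplus\m_-$ be the triangular decomposition. An element of the
left hand side of $(*)$ has the form
$$(x+u^+,\,x+u^-)=(tw^+.(y+v^+),\ w^-.(y+v^-)),$$
where $u^\pm,v^\pm\in\fu^\pm$, $x=x_++x_-$ and $y=y_++y_0+y_-$, with
$x_\pm,y_\pm\in\m_\pm$ and $y_0\in\h$. Now $w^\pm$ interchanges the positive and the
negative roots of $\fl^\pm$. Comparing positive parts, then negative parts, gives
\begin{align*}
x_++u^+&=tw^+.y_-, & x_+&=w^-.(y_-+v^-),\\
x_-+u^-&=w^-.y_+, & x_-&=tw^+.(y_++v^+).
\end{align*}
Let $p:\g\to\m$ be the $\bH$ equivariant projection. The equations on the right give
$$y_-=p(w^-)^{-1}x_+,\qquad y_+=p(w^+)^{-1}t^{-1}x_-.$$
Substitute these into the equations on the left and apply $p$. We obtain
$$x_+=t\,\Phi_+x_+,\qquad x_-=\Phi_-t^{-1}x_-,$$
where $\Phi_+=pw^+p(w^-)^{-1}$ and $\Phi_-=pw^-p(w^+)^{-1}$ are endomorphisms of
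$\m_+$ and of $\m_-$ which do not depend on $t$.

Take $t=\lambda(\tau)$, where the cocharacter $\lambda$ is positive on all positive
roots. The matrices of $t$ on $\m_+$ and of $t^{-1}$ on $\m_-$ are polynomial in
$\tau$ and vanish at $\tau=0$. So $\det(1-t\Phi_+)$ and $\det(1-\Phi_-t^{-1})$ are
polynomials in $\tau$ with constant term $1$. Choose $\tau\in\kk^*$ at which neither
vanishes. Then $x_\pm=0$, hence $y_\pm=0$, hence $u^\pm=0$. This proves $(*)$.
\end{proof}

\subsection{}\label{3.3}

We shall apply this lemma inside the centraliser of a reductive subgroup of a
stabiliser. The first step below is the analogue of \cite[Lemma 2.5]{J1}.

\begin{prop}
Take $\xi\in\q^*$ and let $\bR$ be a reductive subgroup of $\bQ^\xi$ which acts
trivially on $\q^\xi$. Then $\bR$ is contained in a torus of $\bQ$.
\end{prop}

\begin{proof}
By \ref{1.5}(a) we may assume $\bR\subset\bM$. We also view $\bR$ as a subgroup of
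$\bD$, embedded diagonally. Write $\q=\q^{\bR}\oplus\q'$, where $\q'$ is the sum of
the non-trivial simple $\bR$ submodules, and let $\{x_i\}$ be a basis of $\q'$.

\medskip

1) The form $\xi([x,y])$ on $\q$ is $\bR$ invariant, so $\q^{\bR}$ and $\q'$ are
orthogonal for it. Its kernel $\q^\xi$ lies in $\q^{\bR}$. Hence
$\det(\xi([x_i,x_j]))\ne0$.

\medskip

2) Let $\bD_0$ be the identity component of the centraliser of $\bR$ in $\bD$. Define
a regular function on $\bD_0$ by
$$\delta(g)=\det\bigl(B(g.\iota(x_i),\iota(x_j))\bigr).$$
We claim that $\delta\ne0$. The map $\fd\to\q^*$, $z\mapsto B(z,\iota(\cdot))$, is a
surjection of $\bR$ modules. So $\xi$ is the image of some $z\in\fd^{\bR}$, and
$\fd^{\bR}$ is the Lie algebra of $\bD_0$. Since $\iota(\q)$ is isotropic and $B$ is
invariant, along the formal curve $\exp(\tau z)$ in $\bD_0$ we have
$$B(\exp(\tau z).\iota(x_i),\iota(x_j))\equiv\tau\,\xi([x_i,x_j])\pmod{\tau^2}.$$
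The claim now follows from 1).

\medskip

3) Let $\bG_0=Z_{\bG}(\bR)^\circ$, which is reductive by \ref{1.5}(c). Let $\bH_0$ be
a maximal torus of $Z_{\bM}(\bR)^\circ$. The images of $\lambda^\pm$ are central in
$\bM$ and so lie in $\bH_0$. Hence $\bC:=Z_{\bG}(\bH_0)$ is contained in $\bM$, and it
follows that $\bH_0$ is a maximal torus of $\bG_0$.

Choose positive roots for $(\bG_0,\bH_0)$ so that $\lambda^++\lambda^-$ is dominant.
As $\g^{\bR}\subset\g$, no root of $\bG_0$ takes values of strictly opposite signs on
$\lambda^+$ and $\lambda^-$. So both are dominant. Thus
$(\bG_0,\bH_0,\lambda^+,\lambda^-)$ are again data of the kind considered in
\ref{3.1}. Their biparabolic subalgebra is $\q^{\bR}$ and the product of their two
Levi subgroups is $\bD_0$.

The corresponding subgroup $\widetilde\bQ_0$ of $\bD_0$ lies in $\widetilde\bQ$ and
commutes with $\bR$, so it stabilises $\iota(\q')$. Hence the non-empty open set
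$\{\delta\ne0\}$ is stable under left and right multiplication by $\widetilde\bQ_0$.
By Lemma \ref{3.2} applied to $\bG_0$, there exists $g=(g^+,g^-)\in\bD_0$ such that
$\delta(g)\ne0$ and both $g^+$ and $g^-$ normalise $\bH_0$.

\medskip

4) The group $\bC$ is connected reductive and $\bR\subset\bC\subset\bM$. Let $\s$ be
the derived algebra of its Lie algebra. Then $\s^{\bR}$ lies in the centraliser of
$\bH_0$ in $\g^{\bR}$, which is the Lie algebra of $\bH_0$. Since $\bH_0$ is central
in $\bC$, we obtain $\s^{\bR}=0$. Hence $\s\subset\m\cap\q'$.

Both $g^+$ and $g^-$ normalise $\bC$, and so $\s$. Suppose $\s\ne0$. By \ref{1.5}(d)
applied to $(g^-)^{-1}g^+$, there is a non-zero $x\in\s$ with $g^+.x=g^-.x$. Call this
common value $x'$. Then $g.\iota(x)=(x',x')=\iota(x')$ is orthogonal to $\iota(\q)$.
Since $x\in\q'$, this contradicts $\delta(g)\ne0$.

Therefore $\s=0$ and $\bC$ is a torus of $\bM$ containing $\bR$.
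\end{proof}

\subsection{}\label{3.4}

\begin{thm}
\

(i) For generic $\xi\in\q^*$, the group $\bQ^\xi$ is commutative.

(ii) Let $\a$ be an algebraic Lie algebra with $[\q,\q]\subset\a\subset\q$. Then the
action of $\bQ$ on $\a$ satisfies {\rm(Ab)}.
\end{thm}

\begin{proof}
By Rosenlicht's theorem \cite{R} there are $\ell(\q)$ algebraically independent $\bQ$
invariant rational functions on $\q^*$. For generic $\xi$ their differentials at $\xi$
are defined and form a basis of $\q^\xi$. They are fixed by $\bQ^\xi$. So $\bQ^\xi$
acts trivially on $\q^\xi$, and $(\bQ^\xi)^\circ$ is central in $\bQ^\xi$. By
\ref{1.5}(a), $\bQ^\xi=\bR(\bQ^\xi)^\circ$ with $\bR$ reductive. By Proposition
\ref{3.3}, $\bR$ is commutative. Hence $(i)$.

A generic $\xi\in\a^*$ is the restriction of some $\xi'\in\q^*$ satisfying $(i)$. By
complete reducibility, a reductive subgroup of $\bQ^\xi$ fixes some extension of $\xi$
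to $\q$. Since $\bQ$ acts trivially on $\q/\a$, it then fixes every extension. So it
lies in the commutative group $\bQ^{\xi'}$. Hence $(ii)$.
\end{proof}

\section{Integrality.}\label{4}

\subsection{Truncated biparabolics.}\label{4.1}

Keep the notation of \ref{3.1}, with $\bG$ now semisimple and adjoint. The character
group of $\bH$ is then $\mathbb Z\Delta$. As in \cite[2.2]{FJ} we assume that
$\pi^+\cup\pi^-=\pi$, so the roots of $\q$ generate $\mathbb Z\Delta$. The truncation
$\q_\Lambda$ contains $[\q,\q]$, and in particular all the root spaces of $\q$.

\begin{thm}
Suppose that $\q_\Lambda$ is regular. Let $(h,\eta)$ be an adapted pair for
$\q_\Lambda$ and $V$ an $h$-stable complement to $\q_\Lambda.\eta$ in $\q_\Lambda^*$.

(i) The eigenvalues of $\ad h$ on $\q_\Lambda$, and on $\g$, are integers.

(ii) The weights of $\bH$ which occur in the vectors of $\eta+V$ generate
$\mathbb Z\Delta$. Thus, with $S,T$ as in \ref{1.2}, one has
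$\mathbb ZS+\mathbb ZT=\mathbb Z\Delta$.

(iii) The stabiliser $\bQ^\eta$ is connected.

(iv) The group $\mathbb Z\Delta/\mathbb Z\Lambda$ is torsion-free.
\end{thm}

\begin{proof}
Set $\a=\q_\Lambda$. Let $\bN$ be the subgroup of $\bQ$ which fixes $Y(\a)=Sy(\q)$
pointwise. It is the common kernel of the characters in $\Lambda$. So it is normal in
$\bQ$ and has Lie algebra $\a$.

By Theorem \ref{3.4}$(ii)$, Proposition \ref{2.5} applies with $\bK=\bQ$. A semisimple
element of $\bQ$ acting trivially on $\a$ is conjugate to an element of $\bH$ on which
every root of $\q$ is trivial, and so equals $1$. We conclude that
$$\text{the only semisimple element of }\bN^\eta\text{ is the identity.}\eqno{(*)}$$

$(i)$ Integrality on $\a$ is part of Proposition \ref{2.5}. The semisimple part of $h$
in $\q$ is $\bQ$ conjugate to an element of $\h$. On this element the roots of $\q$,
and hence all the roots of $\g$, take integer values.

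$(ii)$ Suppose that all these weights are trivial on $t\in\bH$. Then $t$ fixes
$\eta+V$ pointwise, so $t\in\bN^\eta$ by (JS), and $t=1$ by $(*)$. A set of characters
of a torus with trivial common kernel generates the character group.

$(iii)$ By $(*)$, $\bN^\eta$ is unipotent and so connected. The common zero set of the
$f_i$ is $\bQ$ stable. It contains $\eta$, since $\rho(t).\eta=t^{-m}\eta$. As the
$df_i(\eta)$ are independent, its dimension at $\eta$ is
$\dim\a-\ell(\a)=\dim\bN^\circ.\eta$. Hence $\bN^\circ.\eta$ is open in $\bQ.\eta$. So
are its $\bQ$ translates, which are the other $\bN^\circ$ orbits in $\bQ.\eta$. Since
$\bQ.\eta$ is irreducible there is only one such orbit, that is
$\bQ=\bN^\circ\bQ^\eta$. It follows that $\bN=\bN^\circ\bN^\eta$ is connected and that
$\bQ^\eta/\bN^\eta\cong\bQ/\bN$ is connected. Hence $\bQ^\eta$ is connected.

$(iv)$ Since $\bN$ is connected and contains the unipotent radical of $\bQ$, the group
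$\bN\cap\bM$ is connected. It is normal in $\bM$, so is reductive with maximal torus
$(\bN\cap\bH)^\circ$. That torus is its own centraliser in $\bN\cap\bM$ and so equals
$\bN\cap\bH$. Thus the character group of $\bN\cap\bH$, which is
$\mathbb Z\Delta/\mathbb Z\Lambda$, is torsion-free.
\end{proof}

\begin{rems}
\
\begin{enumerate}
\item Regularity is the standing hypothesis of \cite[2.2]{FJ}, and we have not removed
it. In type $C$ it always holds, so there the theorem covers every truncated
biparabolic. Integrality on $\q_\Lambda$ does not need $\pi^+\cup\pi^-=\pi$.

\item Part $(iv)$ is an obstruction to the existence of adapted pairs which involves
only the weights of the semi-invariants. For the Borel subalgebra in type $C_n$, the
lattice $\mathbb Z\Lambda$ is generated by the long roots and has index $2^{n-1}$ in
$\mathbb Z\Delta$. For $n\ge2$ one recovers the known fact (see \cite[1.7]{FJ}) that
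its truncation has no adapted pair.
\end{enumerate}
\end{rems}

\subsection{Solvable Lie algebras and centralisers.}\label{4.2}

Let $\g$ be semisimple with adjoint group $\bG$ and let $e\in\g$ be nilpotent. We use
two known results. The index of $\g^e$ equals the rank of $\g$ (see \cite{CM} and the
references there). The centraliser in $\bG$ of a regular element of $\g$ is
commutative \cite{Ko}.

\begin{thm}
Let $\a$ be a regular Lie algebra which is either solvable or of the form $\g^e$. Then
every adapted pair $(h,\eta)$ for $\a$ is integral, and $\bA^\eta$ is unipotent.
\end{thm}

\begin{proof}
By Proposition \ref{2.5} it is enough to verify (Ab). If $\a$ is solvable, take
$\bK=\bA$. A reductive subgroup of $\bA$ meets $\bA_u$ trivially and so embeds in the
torus $\bA/\bA_u$.

If $\a=\g^e$, take $\bK=\bG^e$. Let $\xi\in\a^*$ be regular and $\bR\subset\bK^\xi$
reductive. By complete reducibility $\xi$ is the restriction of $\kappa(y,\cdot)$ for
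some $y\in\g^{\bR}$. Choose complements $W_1$ to $\a^\xi$ in $\a$ and $W_2$ to $\a$ in
$\g$. The forms $\kappa(y,[\cdot,\cdot])$ on $W_1$ and $\kappa(e,[\cdot,\cdot])$ on
$W_2$ have non-zero determinants $\delta_1,\delta_2$. As $\kappa(e,[\a,\g])=0$, the
determinant of $\kappa(e+\tau y,[\cdot,\cdot])$ on $W_1\oplus W_2$ is a polynomial in
$\tau$ with lowest term $\delta_1\delta_2\tau^{\dim W_1}$. So for some $\tau$ we have
$\dim\g^{e+\tau y}\le\dim\a^\xi=\operatorname{rank}\g$. Then $\bR$ centralises the
regular element $e+\tau y$ and is commutative.
\end{proof}

\section{A counter-example.}\label{5}

Corollary \ref{2.4} suggests looking for a representation whose generic stabiliser is
finite and not commutative. We use a subspace of the prehomogeneous space of triples
of bivectors in five variables, which occurs in the classification of Sato and Kimura
\cite{SK}. All that we need is verified directly.

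\subsection{}\label{5.1}

Let $E$ have basis $e_1,e_2,e_3$ and $F$ have basis $e_4,e_5$. Set
$$\bP_0=(SL(E)\times SL(F))\ltimes\Hom(F,E)\subset SL(E\oplus F),\qquad
\bP=\bP_0\times SL_3.$$
Thus $\bP_0$ is the derived group of the stabiliser of $E$, and $\dim\bP=17+8=25$.

The subspace $(F\wedge E)\oplus\bigwedge^2E$ of $\bigwedge^2(E\oplus F)$ is $\bP_0$
stable and has dimension $9$. Let $X$ be the space of triples
$\omega=(\omega_1,\omega_2,\omega_3)$ of its elements. Then $\dim X=27$ and
$X=X_1\oplus X_2$, where $X_1=(F\wedge E)^3$ and $X_2=(\bigwedge^2E)^3$. The group
$\bP$ acts on $X$, an element $(x,Z)$ of its Lie algebra
$\p=\p_0\oplus\mathfrak{sl}_3$ acting by
$$((x,Z).\omega)_j=x.\omega_j-\sum_iZ_{ij}\,\omega_i.$$
Define three elements of $X$ by
$$y=(e_4\wedge e_1+e_2\wedge e_3,\ \ e_4\wedge e_2+e_5\wedge e_1,\ \ e_5\wedge e_3),$$
$$v_1=(e_5\wedge e_2,\,0,\,0),\qquad v_2=(0,\,0,\,e_1\wedge e_2).$$

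\begin{lemma}
One has $\p^y=0$ and $X=\p.y\oplus\kk v_1\oplus\kk v_2$.
\end{lemma}

\begin{proof}
By dimensions it is enough to show that $(x,Z).y=c_1v_1+c_2v_2$ forces $x,Z,c_1,c_2$
to vanish. Let $x_E,x_F$ be the components of $x$ in $\mathfrak{sl}(E)$ and
$\mathfrak{sl}(F)$.

Given $\omega\in X$, write $\omega_j\equiv\sum_i\varphi_{ij}\wedge e_i$ modulo
$\bigwedge^2E$, with $\varphi_{ij}\in F$. The map
$\omega\mapsto\det(\varphi_{ij})\in S^3F$ is equivariant, where $\bP$ acts on $S^3F$
through $SL(F)$. On $y+c_1v_1+c_2v_2$ its value is
$$\det\begin{pmatrix}e_4&e_5&0\\c_1e_5&e_4&0\\0&0&e_5\end{pmatrix}
=e_4^2e_5-c_1e_5^3.$$
Differentiating at $y$ gives $x_F.(e_4^2e_5)=-c_1e_5^3$. Now $\mathfrak{sl}(F)$ is
mapped isomorphically onto the span of $e_4^3,\,e_4^2e_5,\,e_4e_5^2$ by its action on
$e_4^2e_5$. Hence $x_F=0$ and $c_1=0$.

Our equation taken modulo $X_2$ now says that $x_EJ=JZ$ and $x_EJ'=J'Z$, where
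$$J=\begin{pmatrix}1&0&0\\0&1&0\\0&0&0\end{pmatrix},\qquad
J'=\begin{pmatrix}0&1&0\\0&0&0\\0&0&1\end{pmatrix}.$$
Comparing entries gives
$$x_E=Z=\begin{pmatrix}\alpha&\beta&0\\0&\alpha&0\\0&0&\gamma\end{pmatrix},
\qquad 2\alpha+\gamma=0.$$

Set $a=x.e_4=\sum_{i=1}^3 a_ie_i$ and $b=x.e_5=\sum_{i=1}^3 b_ie_i$. The three
components of our equation become
\begin{align*}
a\wedge e_1+\beta\,e_1\wedge e_3+\gamma\,e_2\wedge e_3&=0,\\
a\wedge e_2+b\wedge e_1-\beta\,e_2\wedge e_3&=0,\\
b\wedge e_3&=c_2\,e_1\wedge e_2.
\end{align*}
The third gives $c_2=b_1=b_2=0$. The first gives $\gamma=a_2=0$ and $a_3=\beta$. The
second then gives $a_1=b_3=0$ and $a_3=-\beta$. Hence $x=0$ and $Z=0$.
\end{proof}

\subsection{}\label{5.2}

Write $y=y_1+y_2$ with $y_i\in X_i$, so that $y_2=(e_2\wedge e_3,0,0)$. Define
elements of $\p$ by
\begin{align*}
h_1&=\bigl(\diag(1,7,-8,-3,3),\ \diag(-1,5,-4)\bigr),\\
h_2&=\bigl(\diag(\tfrac12,\tfrac12,-1,0,0),\ \diag(\tfrac12,\tfrac12,-1)\bigr).
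\end{align*}
The vectors $y_1,y_2,v_1,v_2$ are eigenvectors for both, with the following
eigenvalues.
$$\begin{array}{c|rrrr}
 &y_1&y_2&v_1&v_2\\ \hline
h_1&-1&0&11&12\\
h_2&0&-1&0&2
\end{array}$$

The last paragraph of the next proof is the usual argument for the relative invariants
of a prehomogeneous space \cite[\S4]{SK}.

\begin{lemma}
The algebra $\kk[X]^{\bP}$ is polynomial.
\end{lemma}

\begin{proof}
The torus which scales $X_1$ and $X_2$ independently normalises the image of $\bP$ in
$GL(X)$. Indeed it commutes with the Levi factor and rescales $\Hom(F,E)$. So
$\kk[X]^{\bP}$ is bigraded.

Let $\epsilon_i$ be the projection of $X$ onto $X_i$. By the table, the linear vector
fields $\epsilon_1+h_1$ and $\epsilon_2+h_2$ are tangent to the plane of points
$y+c_1v_1+c_2v_2$. On it they equal $12c_1\partial_{c_1}+12c_2\partial_{c_2}$ and
$3c_2\partial_{c_2}$. Hence an invariant of bidegree $(n_1,n_2)$ restricts to a
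combination of monomials $c_1^ic_2^j$ with $12(i+j)=n_1$ and $3j=n_2$. There is at
most one such monomial. By Lemma \ref{5.1} the $\bP$ translates of this plane are
dense in $X$, so restriction is injective on invariants. Thus each bihomogeneous
component of $\kk[X]^{\bP}$ has dimension at most one.

The group $\bP$ is connected and has no non-trivial characters. So the irreducible
factors of a bihomogeneous invariant are again bihomogeneous invariants. Choose one
representative, up to scalars, of each irreducible bihomogeneous invariant. The
monomials in these span $\kk[X]^{\bP}$. By unique factorisation distinct monomials are
not proportional. They therefore have distinct bidegrees and are linearly independent.
\end{proof}

\subsection{}\label{5.3}

Let $\a=\p\ltimes X^*$, with $X^*$ a commutative ideal. It is the Lie algebra of the
algebraic group $\bP\ltimes X^*$ and has dimension $52$. Identify $\a^*$ with
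$\p^*\oplus X$. Set $\eta=(0,y)$ and
$$h=h_1+h_2=\bigl(\diag(\tfrac32,\tfrac{15}2,-9,-3,3),\
\diag(-\tfrac12,\tfrac{11}2,-5)\bigr).$$

\begin{thm}
The Lie algebra $\a$ is regular of index $2$, and $(h,\eta)$ is an adapted pair for
$\a$ which is not integral.
\end{thm}

\begin{proof}
One has $[\p,\p]=\p$ and $\mathfrak{sl}_3.X^*=X^*$. So $[\a,\a]=\a$, whence
$Sy(\a)=Y(\a)$.

An element $u$ of the vector group $X^*$ acts on $(\phi,\omega)\in\p^*\oplus X$ by
adding to $\phi$, up to sign, the linear form $z\mapsto u(z.\omega)$. If
$\p^\omega=0$, every linear form on $\p$ is so obtained. By Lemma \ref{5.1} this holds
for generic $\omega$. Hence invariant functions do not depend on $\phi$, and
$Y(\a)=\kk[X]^{\bP}$. By Lemma \ref{5.2}, $\a$ is regular.

For any $\xi\in\a^*$, the subspace $X^*$ is isotropic for $\xi([\cdot,\cdot])$ and has
codimension $25$. So this form has rank at most $50$ and $\dim\a^\xi\ge2$. On the
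other hand $\a^\eta=\p^y\oplus(\p.y)^\perp$ has dimension $2$ by Lemma \ref{5.1}. Thus
$\ell(\a)=2$ and $\eta$ is regular.

Clearly $\ad h$ is semisimple, and $h.\eta=-\eta$ by the table in \ref{5.2}. Finally
the matrix unit of $\mathfrak{sl}(E)$ sending $e_3$ to $e_1$ is an eigenvector of
$\ad h$ with eigenvalue $\frac32+9=\frac{21}2$.
\end{proof}

\begin{rems}
\
\begin{enumerate}
\item Here one may take $V=\kk v_1\oplus\kk v_2$. By (JS) the generators of $Y(\a)$
have degrees $12$ and $15$. Their sum is $\frac12(\dim\a+\ell(\a))$, just as for a
semisimple Lie algebra.

\item In this example $m=2$. By Corollary \ref{2.4} the generic coadjoint stabiliser
is not commutative, and condition (Ab) cannot be omitted from Proposition \ref{2.5}.
We do not know whether $m$ is bounded over all regular Lie algebras.
\end{enumerate}
\end{rems}

\end{document}
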